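# Tarski's problem for all but countably many Weierstrass elliptic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, with no unproved hypothesis, that the real field with restricted Weierstrass ℘-functions is decidable relative to their periods, provided that the $j$-invariants avoid one countable field. In particular, some of these theories are decidable outright. The same holds for abelian varieties of every dimension. We also determine which sets are definable without parameters both from such functions and from exponentiation. The proofs rest on a lower bound for a predimension, obtained by deforming the abelian variety.

## 1. Introduction

Tarski asked whether his decision procedure for the real field $\bar{\mathbb R}$ extends to the exponential function. Macintyre and Wilkie [MW] showed that it does if Schanuel's conjecture is true, and under the same hypothesis Berarducci and Gallinaro [BG] recently gave a natural axiomatization. Macintyre [Mac] took up the question for Weierstrass ℘-functions, where Schanuel's conjecture is replaced by a period conjecture of André. Unconditional results are scarce. Jones and Servi [JS] obtained one for a generic power function, and Miller [Mi2] constructed generic families of functions with decidable theories.

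A similar obstacle appears in the work of Jones, Kirby and Servi [JKS]. They showed that a set definable with parameters from each of two unrelated families of ℘-functions, one of which may include exponentiation, is semialgebraic. They left the parameter-free version open, observing that it contains instances of Bertolin's conjecture [Be].

We answer both questions for all elliptic curves outside a countable set. A *restricted* ℘-function is the pair of real and imaginary parts of ℘ on a closed rational box containing no pole.

**Theorem 1.1.** *There is a countable algebraically closed field $C_0\subseteq\mathbb C$, consisting of computable numbers, with the following property. Let $\Lambda_1,\dots,\Lambda_N$ be lattices whose $j$-invariants lie outside $C_0$. Then the theory of $\bar{\mathbb R}$ expanded by the restricted functions $\wp_{\Lambda_1},\dots,\wp_{\Lambda_N}$ is Turing equivalent to a tuple of bases of these lattices.*

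*Every open interval of positive reals contains a computable $t$ with $j(it)\notin C_0$. For the lattice $\mathbb Z+it\mathbb Z$ the theory is then decidable.*

No independence is assumed between the lattices, their complex conjugates or their scalings. For example, the theorem applies to every lattice with non-computable $j$-invariant. As far as we know, these are the first unconditional decidability results for elliptic functions.

The proof works in any dimension. In Section 2 we attach to a complex abelian variety $A$ a structure $\mathbb R_A$ and a finite list of numbers, the *data* of $A$. For an algebraically closed field $C\subseteq \mathbb C$, we say that $A$ has *no $C$-part* if none of its simple factors can be defined over $C$.

**Theorem 1.2.** *If $A$ has no $C_0$-part, then the theory of $\mathbb R_A$ is decidable relative to the data of $A$.*

Thus only countably many simple abelian varieties are excluded. In the next statement, $\mathbb R_{\mathrm{PR}(\mathcal F)}$ is the expansion of $\bar{\mathbb R}$ by the proper restrictions of the functions in $\mathcal F$, as in [JKS].

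**Theorem 1.3.** *For each countable family $\mathcal F$ of holomorphic functions there is a countable algebraically closed field $C_{\mathcal F}$ with the following properties.*

(a) *If $A$ has no $C_{\mathcal F}$-part, there is a finitely generated field $k\subseteq\mathbb R$ such that every set definable without parameters in both $\mathbb R_{\mathrm{PR}(\mathcal F)}$ and $\mathbb R_A$ is semialgebraic over $k$.*

(b) *We can take $k=\mathbb Q$ when $A$ is the product of the Weierstrass curves of the lattices $\mathbb Z+\tau_i\mathbb Z$, for almost all $(\tau_1,\dots,\tau_N)$. The same holds for the lattice $\mathbb Z+it\mathbb Z$, for all but countably many $t>0$.*

Taking $\mathcal F=\{\exp\}$ in (b) gives the parameter-free form of the theorem of [JKS] for almost all elliptic curves.

The method begins with an idea of Bays, Kirby and Wilkie [BKW], who used Ax's theorem to prove a Schanuel property for generic powers. We deform the abelian variety together with the given points, and apply the Ax–Schanuel theorem for periods [BT] and a theorem of André [An]. In general this does not give the conjectured transcendence inequality. It gives that inequality up to an error independent of the number of points.

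A bounded error turns out to be enough. As in the predimension method of [Ki], we choose a finite tuple of least predimension. Over this tuple the exact inequality holds, and the tuple can be built into an algorithm. We then adapt the identity test of [MW] and apply a decidability criterion of Miller [Mi1].

The results have two limitations. They say nothing about curves over $C_0$, which include all curves over $\overline{\mathbb Q}$, or about Tarski's original question. Also, the algorithm depends on finitely much information about $A$, which we do not show how to find.

## 2. Local definability

Unless we say otherwise, *definable* means definable without parameters.

Let $A\subseteq\mathbb P^M$ be a complex abelian variety of dimension $g$, with exponential map $\exp_A:\mathbb C^g\to A$. The *data* of $A$ consist of a basis of its periods, the coordinates of its origin, and the coefficients of formulas for $A$, its addition law and its invariant vector fields $\partial/\partial z_j$. An algorithm *relative to the data* may ask for rational approximations to these numbers. Such an algorithm can approximate $\exp_A$ and its derivatives, using the vector fields near $0$ and the addition law elsewhere.

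Fix a closed rational box $\Delta\subseteq\mathbb C^g$, with nonempty interior, whose image lies in a standard affine chart $O$ of $A$. Let $\mathbb R_A$ be the expansion of $\bar{\mathbb R}$ by the real and imaginary parts of the coordinates of $\exp_A$ on $\Delta$. By the group law, all other proper restrictions of these coordinates are definable, as in [JKS, §5]. For a product of Weierstrass curves we recover the structure of Theorem 1.1.

Let $\bar A$ be the complex conjugate variety, so that $\exp_{\bar A}(z)=\overline{\exp_A(\bar z)}$. Put $\mathbf A=A\times\bar A$ and $\mathbf O=O\times\bar O$. We write $\exp$ for the exponential map of any power of $\mathbf A$, and $\Lambda_{\mathbb Q}$ for the rational span of its periods.

Let $K$ be the algebraic closure of the field generated by the data and their conjugates. It has finite transcendence degree. All abelian subvarieties of powers of $\mathbf A$, all homomorphisms between them, and the corresponding Lie algebras and tangent maps are defined over $K$.

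**Definition 2.1.** Let $L\supseteq K$ be a field. An *$A$-function over $L$* is a function
$$f(x)=F(x,\exp\ell(x)),\qquad x\in\mathbb C^m,$$
where $\ell:\mathbb C^m\to\operatorname{Lie}\mathbf A^s$ is affine over $\mathbb Q(i)$, and $F$ is a polynomial over $L$ in $x$ and the affine coordinates of $\mathbf O^s$. It is defined where $\exp\ell(x)\in\mathbf O^s$. An *$A$-system* is a tuple of $m$ such functions of $m$ variables. A zero of the system is *non-singular* if the Jacobian determinant does not vanish there.

Any finite set of $A$-functions can be written with a common $\ell$. Their partial derivatives are again $A$-functions, because the invariant vector fields are regular on $\mathbf O$.

For real $u,v$, the real and imaginary parts of the coordinates of $\exp_A(u+iv)$ are linear combinations of the coordinates of $\exp(u+iv,u-iv)$. Hence every rational polynomial in real variables and in derivatives of the functions of $\mathbb R_A$ is the restriction of an $A$-function over $K$.

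## 3. The holomorphic closure

Let $\mathcal F$ be a countable family of holomorphic functions, possibly of several variables. Following Wilkie, $\operatorname{hcl}_{\mathcal F}(X)$ is the set of values, at tuples from $X\subseteq\mathbb C$, of holomorphic functions definable in $\mathbb R_{\mathrm{PR}(\mathcal F)}$.

**Fact 3.1** (Wilkie [Wi], Theorem 1.10 and its proof).

1. *The operator $\operatorname{hcl}_{\mathcal F}$ is a pregeometry. Closed sets are algebraically closed fields, and countable sets have countable closure.*
2. *For $X\subseteq\mathbb R$ we have $\operatorname{hcl}_{\mathcal F}(X)=\operatorname{dcl}(X)[i]$, with $\operatorname{dcl}$ taken in $\mathbb R_{\mathrm{PR}(\mathcal F)}$.*
3. *Every finite tuple from $\operatorname{hcl}_{\mathcal F}(X)$ is part of a non-singular zero of a square system. The equations are polynomials over $\mathbb Q(i)(X)$ in the unknowns and in the values at the unknowns of derivatives of members of $\mathcal F$ and of their Schwarz reflections.*

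We write $\operatorname{hcl}_A$ for the closure attached to the coordinates of $\exp_A$. By (3), tuples from $\operatorname{hcl}_A(X)$ are parts of non-singular zeros of $A$-systems over $K(X)$.

We say that a holomorphic function is *definable over* a closed set $C$ if it is obtained from a definable holomorphic function by fixing some arguments in $C$.

**Lemma 3.2.** *Let $b$ be a tuple independent over a closed set $C$. If $f$ is holomorphic near $b$, definable over $C$, and $f(b)=0$, then $f$ vanishes near $b$.*

*Proof.* Otherwise some derivative of $f$, possibly $f$ itself, vanishes at $b$ and has nonzero differential there. The implicit function theorem then puts one coordinate of $b$ in the closure of $C$ and the other coordinates. ∎

Let $\mathcal G$ be the family of Riemann theta functions with rational characteristics, in all dimensions, regarded as functions of both $z$ and $\tau$. Define
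$$C_0=\operatorname{hcl}_{\mathcal G}(\emptyset),\qquad C_{\mathcal F}=\operatorname{hcl}_{\mathcal F\cup\mathcal G}(\emptyset).$$

For a suitable level structure, theta functions give projective coordinates on a universal principally polarized abelian scheme, defined over $\overline{\mathbb Q}$. They also give a local isomorphism from Siegel space onto its base [Ig]. Consequently, if $C$ is $\operatorname{hcl}_{\mathcal F\cup\mathcal G}$-closed, then $\mathbb C^g/(\mathbb Z^g+\tau\mathbb Z^g)$ can be defined over $C$ exactly when the entries of $\tau$ lie in $C$. This property is invariant under isogeny. If $C$ is the closure of a set of reals, it is also invariant under conjugation.

We will use Newton's method in the following standard way. Suppose a square holomorphic system is computable together with its derivatives. Then there is a semi-decidable test on small rational balls whose success guarantees exactly one zero in the ball. Every non-singular zero lies in arbitrarily small balls which pass the test, and so can be computed.

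**Lemma 3.3.** *There is a uniformly computable sequence containing every element of $C_0$. Every open interval of positive reals contains a computable $t$ with $j(it)\notin C_0$.*

*Proof.* The functions in $\mathcal G$ and their derivatives are uniformly computable from their series. Apply the Newton test to all systems as in Fact 3.1(3), with $X=\emptyset$, and to all rational balls. This gives the sequence.

Now construct nested closed rational intervals, with lengths tending to zero, so that $it$ differs from the $n$th term of the sequence for every $t$ in the $n$th interval. Their common point $t$ is computable and $it\notin C_0$. Hence $j(it)\notin C_0$. ∎

## 4. Periods

Let $\mathcal A\to S$ be an abelian scheme over a smooth irreducible complex variety, with a section $\xi$. After shrinking $S$, choose an algebraic basis of the relative differentials of the first and second kind, modulo exact ones. The *periods* of $(\mathcal A,\xi)$ are the integrals of these differentials over cycles and along a path from $0$ to $\xi$. They are multivalued holomorphic functions on $S$.

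Let $G$ be the algebraic monodromy group of these periods, and let $G_{\mathcal A}$ be that of the integrals over cycles alone. The first fact below is the Ax–Schanuel theorem of Bakker and Tsimerman for the 1-motive $(\mathcal A,\xi)$. See also [BCFN].

**Fact 4.1** ([BT], Theorem 1.1). *Let $U$ be a connected, locally closed complex submanifold of $S$ which is Zariski dense in $S$. The functions on $U$ given by $\mathbb C(S)$ and a branch of the periods generate a field of transcendence degree at least $\dim U+\dim G$ over $\mathbb C$.*

The exceptional case in [BT] is that $U$ lies in a proper weakly special subvariety. Zariski density excludes it.

**Fact 4.2** (André [An], Theorem 3). *Suppose that $\mathcal A$ has no fixed part over any finite cover of $S$, and that the multiples of $\xi$ are Zariski dense in the generic fibre. Then*
$$\dim G=\dim G_{\mathcal A}+2\dim(\mathcal A/S).$$

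For $z\in\operatorname{Lie}\mathbf A^s$, let $B(z)$ be the identity component of the Zariski closure of the group generated by $\exp z$. Then $z\in\operatorname{Lie}B(z)+\Lambda_{\mathbb Q}$. The next proposition is the transcendence statement behind all three theorems.

**Proposition 4.3.** *There is a constant $\kappa$, depending only on $A$ and its data, with the following property. Let $C$ be $\operatorname{hcl}_{\mathcal F\cup\mathcal G}$-closed, and suppose that $\mathbf A$ has no $C$-part. Then for all $s$ and all $z\in\operatorname{Lie}\mathbf A^s$,*
$$\operatorname{td}(z,\exp z/CK)\ \geq\ \dim B(z)-\kappa .$$

*Proof.* Choose principally polarized representatives $A_1,\dots,A_N$ of the isogeny classes of simple factors of $\mathbf A$. Let them have dimensions $g_i$ and period matrices $\tau_i$. The entries of the $\tau_i$ lie in $K$.

Put $D=\dim B(z)$, and assume $D>0$. We may multiply $z$ by a positive integer, subtract a period, and apply an isogeny from $B(z)$ to a product $\prod A_i^{n_i}$. These operations do not change the algebraic closure of $K(z,\exp z)$. We may therefore assume that $z\in\mathbb C^D$ and that the multiples of $\exp z$ are Zariski dense in $\prod A_i^{n_i}$. Discard the indices with $n_i=0$.

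*The deformation.* Choose a basis $b$ of the tuple $(\tau,z)$ over $C$ in the pregeometry $\operatorname{hcl}_{\mathcal F\cup\mathcal G}$. There is a holomorphic map
$$u\longmapsto(\tau(u),z(u)),$$
definable over $C$ on a small ball $U$ around $b$, which sends $b$ to $(\tau,z)$ and has $u$ among its coordinates. No $\tau_i(u)$ is constant. Otherwise, evaluating at a Gaussian rational point would show that $\tau_i$ has entries in $C$.

The theta coordinates embed $U$, after shrinking, into the corresponding product of fibre powers of universal abelian schemes. Let $S$ be the Zariski closure of its image. Over $S$ we have an abelian scheme $\mathcal A=\prod\mathcal A_i^{n_i}$ with its tautological section $\xi$.

We check the hypotheses of Fact 4.2. An endomorphism of the geometric generic fibre acts, over some open subset of $U$, by a constant integer matrix on the period lattice. The condition that this matrix be complex linear is an analytic identity in $u$. So is the condition that it send $z(u)$ to the period with given integer coordinates. These identities continue to all of $U$, and in particular hold at $b$.

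It follows that the endomorphism ring of the geometric generic fibre of $\mathcal A_i$ embeds in that of $A_i$. Thus this fibre is simple. Since $\tau_i(u)$ is not constant, $\mathcal A_i$ has no fixed part over any finite cover. Similarly, a nonzero endomorphism killing $\xi$ would give one killing $\exp z$. Hence the multiples of $\xi$ are Zariski dense.

Apply Facts 4.1 and 4.2 on a smooth open subset of $S$ and a ball in $U$ lying over it. The coordinates on $S$ and the periods together have transcendence degree at least
$$\dim U+\dim G_{\mathcal A}+2D. \tag{1}$$

*Removing the extra periods.* Let $\mathbb F$ be the field of functions on $U$ generated over $\mathbb C$ by $\tau(u)$, $z(u)$ and the coordinates on $S$. There are at most $\sum 4g_i^2$ integrals over cycles to adjoin, a number independent of the $n_i$. The integrals of the first kind from $0$ to $\xi$ are linear combinations of the coordinates of $z(u)$, with integrals over cycles as coefficients. There remain $D$ integrals of the second kind. So (1) gives
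$$\operatorname{td}(\mathbb F/\mathbb C)\geq D-\sum 4g_i^2.$$

The generators of $\mathbb F$ are definable over $C$. By Lemma 3.2, every polynomial relation over $C$ between their values at $b$ holds identically on $U$. Their values therefore have transcendence degree at least $\operatorname{td}(\mathbb F/\mathbb C)$ over $C$. These values are algebraic over $K(z,\exp z)$. Hence we can take
$$\kappa=\operatorname{td}(K/\mathbb Q)+\sum_{i=1}^N 4g_i^2. \qquad ∎$$

For independent elliptic curves there is no error term. We write $\wp(z;\tau)$, $g_2(\tau)$ and $g_3(\tau)$ for the functions attached to $\mathbb Z+\tau\mathbb Z$.

**Proposition 4.4.** *Let $\tau_1,\dots,\tau_N$ be points of the upper half-plane which are independent over an $\operatorname{hcl}_{\mathcal F\cup\mathcal G}$-closed field $C$. Suppose that $1,\tau_i,z_{i1},\dots,z_{in_i}$ are $\mathbb Q$-linearly independent for each $i$, and put $n=\sum n_i$. Then*
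$$\operatorname{td}\big(\tau_i,g_2(\tau_i),g_3(\tau_i),z_{ij},\wp(z_{ij};\tau_i)\,/\,C\big)\geq 3N+n .$$

*Proof.* Let $r$ be the dimension of $(\tau,z)$ over $C$ in the pregeometry. As $r\geq N$, it suffices to prove the lower bound $2N+n+r$. Adding a further point $z_{ij}$, independent of everything else, raises this bound by two and the transcendence degree by at most two. So we may assume that every $n_i$ is positive.

The curves are pairwise non-isogenous and have no complex multiplication. Thus the given point generates a Zariski dense subgroup, and we can make the deformation of the preceding proof. Here $\dim U=r$. The variety $S$ dominates a product of $N$ modular curves, so $\dim G_{\mathcal A}=3N$. The bound (1) is therefore $r+3N+2n$.

By Legendre's relation, the coordinates on $S$ and all the periods are algebraic over the field generated by the functions in the statement, one quasi-period for each curve, and the $n$ values of the Weierstrass $\zeta$-functions. Removing these last $N+n$ functions leaves transcendence degree at least $r+2N+n$. Now apply Lemma 3.2 as before. ∎

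## 5. Predimension and identities

We first bound transcendence degrees from above.

Let $L\supseteq K$ be an algebraically closed subfield of $\mathbb C$. Let $a\in\mathbb C^m$ be a non-singular zero of an $A$-system $F_j(x,\exp\ell(x))$ over $L$. Suppose that
$$\ell(a)=c+b_0,\qquad b_0\in\mathfrak h=\operatorname{Lie}H, \tag{2}$$
where $H\subseteq\mathbf A^s$ is an abelian subvariety of dimension $h$, and both $c$ and $\exp c$ are defined over $L$.

Consider the smooth variety $Z=\mathbb C^m\times\mathfrak h\times H$, with points $(x,b,P)$. Let $\Sigma$ be the finite set of rational functions on $Z$ consisting of
$$F_j(x,\exp c+P)\quad\text{and the coordinates of}\quad\ell(x)-c-b .$$
They are regular and vanish at $p=(a,b_0,\exp b_0)$.

**Lemma 5.1.** *There is a subset $\Sigma_0\subseteq\Sigma$ of size $m+h$ whose restriction to the manifold $P=\exp b$ has a non-singular zero at $p$. Moreover, $\operatorname{td}(p/L)\leq h$. If equality holds, every rational function over $L$ which is regular and zero at $p$ lies in the ideal generated by $\Sigma_0$ on some $L$-open neighbourhood of $p$.*

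*Proof.* The manifold has coordinates $(x,b)$. Suppose that a tangent vector $(\dot x,\dot b)$ is killed by the differentials of all members of $\Sigma$. The linear equations give $\dot b=d\ell(\dot x)$. The other equations then say that $\dot x$ is in the kernel of the Jacobian of the original system. Thus $\dot x=0$ and $\dot b=0$, and we can choose $\Sigma_0$.

In particular, $\Sigma_0$ has independent differentials on $Z$ at $p$. Its zero scheme is therefore smooth of dimension $h$ there. This gives the bound. If equality holds, $p$ is a generic point over $L$ of a reduced component of this scheme, which gives the last assertion. ∎

For the rest of this section and the next, suppose that $A$ has no $C_0$-part. Then neither does $\mathbf A$. All algorithms, and the word *computable*, are now relative to the data of $A$.

Define the predimension
$$\delta(z)=\operatorname{td}(z,\exp z/K)-\dim B(z).$$
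By Proposition 4.3 it is an integer bounded below by $-\kappa$. Among all computable points of all the spaces $\operatorname{Lie}\mathbf A^s$, choose $z^0\in\operatorname{Lie}\mathbf A^{s_0}$ with least predimension. Put
$$L=K(z^0,\exp z^0)^{\mathrm{alg}} .$$

**Lemma 5.2.** *For every computable $z\in\operatorname{Lie}\mathbf A^s$, there are an abelian subvariety $H\subseteq\mathbf A^s$, an element $\rho\in\operatorname{Hom}(\mathbf A^{s_0},\mathbf A^s)\otimes\mathbb Q$ and $\lambda\in\Lambda_{\mathbb Q}$ such that*
$$z\in\rho z^0+\lambda+\operatorname{Lie}H,\qquad \operatorname{td}(z,\exp z/L)\geq\dim H .$$

*Proof.* Let $H$ be the identity component of the kernel of the surjection $B(z^0,z)\to B(z^0)$. By the choice of $z^0$,
$$0\leq\delta(z^0,z)-\delta(z^0)=\operatorname{td}(z,\exp z/L)-\dim H .$$

By Poincaré reducibility there is a rational homomorphism $\rho$ such that $u-\rho u^0\in\operatorname{Lie}H$ for all $(u^0,u)\in\operatorname{Lie}B(z^0,z)$. The point $(z^0,z)$ differs from such a pair by an element of $\Lambda_{\mathbb Q}$. This gives the first assertion. ∎

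We build into our algorithms a transcendence basis for $L$, and the algebraic equations over it which describe the data, their conjugates, $z^0$ and $\exp z^0$. We also build in programs approximating these numbers, and formulas for a $\mathbb Z$-basis of $\operatorname{End}(\mathbf A)$. This is a finite amount of information.

With it, arithmetic and equality in $L$ are effective, elements of $L$ can be approximated numerically, and ideal membership over $L$ is decidable. We can also list all pairs $(H,c)$ with $c=\rho z^0+\lambda$ as in Lemma 5.2. Indeed, every $H$ is the image of an endomorphism of $\mathbf A^s$. The point $c$ has coordinates in $L$, and $\exp c$ can be identified numerically among the finitely many division points of a known $L$-point.

The following test adapts the one used by Macintyre and Wilkie under Schanuel's conjecture.

**Proposition 5.3.** *There is an algorithm which takes an $A$-system $f$ over $K$, a non-singular zero $a$ of $f$, and an $A$-function $q$ over $K$ defined at $a$, and decides whether $q(a)=0$. The zero is specified by a rational ball $\mathcal B$, passing the Newton test, in which it is the only zero.*

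*Proof.* The point $a$ is computable, so $q(a)\neq0$ is semi-decidable. It suffices to semi-decide $q(a)=0$.

Write $f_j=F_j(x,\exp\ell(x))$ and $q=Q(x,\exp\ell(x))$ with a common $\ell$. Search for a *certificate* consisting of the following objects.

1. A pair $(H,c)$ from our list, which determines $Z$ and $\Sigma$, and a subset $\Sigma_0\subseteq\Sigma$ of size $m+\dim H$.
2. An affine open set $Z'\subseteq Z$ over $L$ on which $\exp c+P\in\mathbf O^s$, and on which $Q(x,\exp c+P)$ and all members of $\Sigma$ lie in the ideal generated by $\Sigma_0$.
3. A rational ball in $\mathbb C^m\times\mathfrak h$ on which $\Sigma_0$, with $P=\exp b$, passes the Newton test. We require that its closure map into $Z'$ and project into the interior of $\mathcal B$.

The candidates can be listed, and validity is semi-decidable.

Suppose that a certificate is found, and let $(a',b')$ be the zero supplied by (3). By (2), all of $\Sigma$ vanishes at $(a',b',\exp b')$. Thus $\ell(a')=c+b'$, and so $\exp\ell(a')=\exp c+\exp b'$. It follows that $f(a')=0$ and $q(a')=0$. Since $a'\in\mathcal B$, we have $a'=a$.

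Conversely, suppose that $q(a)=0$. Apply Lemma 5.2 to $z=\ell(a)$. This gives a pair $(H,c)$ satisfying equation (2) of this section, with $\operatorname{td}(p/L)\geq\dim H$. Equality therefore holds in Lemma 5.1. That lemma supplies $\Sigma_0$ and $Z'$, and shows that $(a,b_0)$ is a non-singular zero. A sufficiently small ball around it completes a certificate. ∎

## 6. Decidability

We use the following criterion, which Miller proves by effective resolution of singularities. We need it only for analytic functions.

**Fact 6.1** (Miller [Mi1]). *Let $\mathcal S$ be a finite family of real functions on closed rational boxes, each analytic in a neighbourhood of its box. The theory of $(\bar{\mathbb R},\mathcal S)$ is decidable relative to the following two oracles.*

- *The approximation oracle gives uniform approximations, to any requested accuracy, to every partial derivative of every member of $\mathcal S$.*
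- *The precision oracle receives a system of equations, polynomial over $\mathbb Q$ in the variables and in partial derivatives of members of $\mathcal S$ evaluated at variables. It also receives a rational box in which the system non-singularly defines the graph $M$ of a function of some of the variables. It decides whether a given coordinate vanishes identically on $M$.*

*Proof of Theorem 1.2.* We have already noted that the approximation oracle for $\mathbb R_A$ is computable. We construct the precision oracle.

Let $M$ be given, with free coordinates $y_1,\dots,y_d$, and let $x_k$ be the coordinate to be tested. By Section 2, the equations of $M$ are restrictions of $A$-functions over $K$. Let $J$ be their Jacobian determinant with respect to the dependent coordinates. Choose a rational point inside the domain of the graph, and let $a\in M$ lie above it. Then $a$ is a non-singular zero of an $A$-system, and we can find a ball specifying it.

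Let $\mathcal P$ be the polynomial ring over $K$ in $x$ and the affine coordinates of the points $\exp\ell(x)$ occurring in the equations. By Cramer's rule, the vector fields $J\,\partial/\partial y_l$ on $M$ are induced by computable derivations $D_l$ of $\mathcal P$.

Let $I_r\subseteq\mathcal P$ be the ideal generated by the results of applying at most $r$ of these derivations to $x_k$. Since $\mathcal P$ is Noetherian, we can compute an $r$ with $I_r=I_{r+1}$. This ideal is stable under all the $D_l$.

If $x_k$ vanishes on $M$, then the generators of $I_r$ vanish at $a$. Conversely, if these generators vanish at $a$, then so do all iterated $D_l$-derivatives of $x_k$. As $J(a)\neq0$, the Taylor series of $x_k$ on $M$ at $a$ is zero. Since $M$ is connected and analytic, $x_k$ vanishes on $M$.

So the oracle is computed by finitely many applications of Proposition 5.3. Fact 6.1 completes the proof. ∎

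*Proof of Theorem 1.1.* Take $A$ to be the product of the Weierstrass curves. Its data are computable from bases of the lattices, so Theorem 1.2 gives one Turing reduction.

For the other, the invariants $g_2,g_3$ are definable from the differential equation. The addition law then makes each $\wp_{\Lambda_i}$ definable on every bounded rational box, as a map to $\mathbb P^1$. Each period is an isolated pole and so is definable. Its rational approximations can be read from the theory.

The remaining assertions follow from Lemma 3.3. ∎

## 7. Definable sets

We now prove Theorem 1.3. Put $C=C_{\mathcal F}$, and suppose that $A$ has no $C$-part. Call a real tuple $a$ *generic* if it is $\operatorname{hcl}_{\mathcal F\cup\mathcal G}$-independent over $K$. By countability of closures, every open box contains generic tuples. For such a tuple put
$$C_a=\operatorname{hcl}_{\mathcal F\cup\mathcal G}(a),\qquad I(a)=C_a\cap\operatorname{hcl}_A(a).$$

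**Lemma 7.1.** *There is a constant $\kappa'$ such that $\operatorname{td}(I(a)/\mathbb Q(a))\leq\kappa'$ for every generic tuple $a$, of any length.*

*Proof.* By exchange, $K\cap C_a\subseteq C$. The period matrices of the simple factors have entries in $K$, so $\mathbf A$ has no $C_a$-part.

Let $y$ be a finite tuple from $I(a)$. By Fact 3.1(3), it is part of a non-singular zero $x$ of an $A$-system over $K(a)$. Put $z=\ell(x)$, $h=\dim B(z)$ and $F=K(a,x,\exp z)$. Apply Lemma 5.1 over $K(a)^{\mathrm{alg}}$, with $H=B(z)$ and $c\in\Lambda_{\mathbb Q}$. We obtain
$$\operatorname{td}(F/\mathbb Q(a))\leq\operatorname{td}(K/\mathbb Q)+h. \tag{3}$$
Since $a$ and $y$ lie in $C_a$, Proposition 4.3 gives
$$\operatorname{td}(F/\mathbb Q(a,y))\geq\operatorname{td}(FC_a/C_a)\geq h-\kappa. \tag{4}$$
Subtracting, we can take $\kappa'=\operatorname{td}(K/\mathbb Q)+\kappa$. ∎

*Proof of Theorem 1.3.* Let $X$ be definable in both structures. Then so is every set definable in the o-minimal structure $(\bar{\mathbb R},X)$. This structure has analytic cell decomposition by [JKS, Lemma 8.2].

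We first show that $X$ is semialgebraic. By cell decomposition and induction on dimension, it suffices to consider a continuous function $f$, definable in $(\bar{\mathbb R},X)$, on an open semialgebraic cell. If $f$ is algebraic on each open cell of an analytic decomposition, then by continuity its graph lies in an algebraic hypersurface. In that case $f$ is semialgebraic.

Otherwise $f$ is analytic and transcendental on some rational box. Choose $n>\kappa'$ and points $a_1,\dots,a_n$ in this box which together form a generic tuple $a$. By Fact 3.1(2), each $f(a_j)$ lies in $I(a)$.

A polynomial relation over $\mathbb Q$ between $a$ and these values would hold on a neighbourhood of $a$, by genericity. But copies of a transcendental function in disjoint sets of variables are algebraically independent over the rational functions. Thus $f(a_1),\dots,f(a_n)$ are algebraically independent over $\mathbb Q(a)$. This contradicts Lemma 7.1.

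Hence $X$ is a member of a semialgebraic family defined over $\mathbb Q$. By definable choice, we can select a parameter for $X$ which is definable in $(\bar{\mathbb R},X)$. This parameter lies in $I(\emptyset)\cap\mathbb R$. By Lemma 7.1, that field is algebraic over a finitely generated subfield $k$, which does not depend on $X$. So $X$ is semialgebraic over $k$, proving (a).

For (b), let $T$ be the set consisting of all $\tau_i$ and all $-\bar\tau_i$. Suppose that $T$ is independent over $C$. This holds when the real and imaginary parts of the $\tau_i$ are independent, hence for almost all tuples. It also holds for $T=\{it\}$ whenever $t\notin C$.

In this case $A$ has no $C$-part, and we may take
$$K=\mathbb Q\big(\tau,g_2(\tau),g_3(\tau):\tau\in T\big)^{\mathrm{alg}}.$$
Repeat the proof of Lemma 7.1 with $a$ empty. The upper bound in (3) is now at most $3|T|+h$. By Proposition 4.4, the lower bound in (4) improves to $3|T|+h$. Thus $I(\emptyset)$ consists of algebraic numbers, and we can take $k=\mathbb Q$. ∎

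For example, for all but countably many $t>0$, neither $e$ nor $\pi$ is definable from the restricted ℘-function of $\mathbb Z+it\mathbb Z$. This follows from (b) with $\mathcal F=\{\exp\}$, since both numbers are transcendental and definable in $\mathbb R_{\mathrm{PR}(\mathcal F)}$.
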